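\documentclass[10pt,draftclsnofoot,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Stationary Points, Global Convergence and Convergence Rate of
Recursive Maximum Likelihood Estimation in Linear State-Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks whether recursive maximum likelihood estimation finds the true model, and not merely a stationary point of the likelihood. The question is answered for linear state-space models with any number of inputs and outputs, in open or closed loop. Let $N$ be the McMillan degree of the data. We show that every local maximum of the asymptotic Gaussian log-likelihood is global if the model has at least $N$ states. For a vector ARMAX model with at least $N$ lags, we show that every stationary point is a global maximum, and that this number of lags cannot be reduced. These results extend the 1974 uniqueness theorem of \AA str\"om and S\"oderstr\"om from scalar to multivariable models. With $N$ or more lags and a truncation device, the recursive algorithm then converges almost surely, from every initial value, to a single parameter which yields the optimal predictor. Its rate can be made arbitrarily close to the parametric one. Identifiability, positive realness and consistent preliminary estimates are not required. The results also cover the Gaussian quasi-likelihood of finite-state hidden Markov models, while an example shows that they fail for the exact likelihood of such models.
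\end{abstract}

\begin{IEEEkeywords}
Hidden Markov models, state-space models, vector ARMAX models, maximum likelihood estimation, recursive identification, local maxima, global convergence, convergence rate.
\end{IEEEkeywords}

\section{Introduction}\label{section0}

A hidden Markov model describes data as noisy measurements of an unobserved Markov state. Two basic classes of these models have a finite-dimensional optimal filter: models with finitely many states, and linear Gaussian state-space models. For both, the parameters can be estimated online by running the filter and its derivative at the current estimate, and then moving the estimate along the resulting score. This is the recursive maximum likelihood algorithm. It has long been a standard tool in control, signal processing and time series analysis (see \cite{cappe}, \cite{ljungsoderstrom} and references cited therein).

The asymptotic theory of the algorithm has two parts. The first shows that the estimates approach a stationary point of the asymptotic log-likelihood. This part is well developed. In particular, Tadi\'c \cite{tadic1} used analyticity and the \L ojasiewicz inequality to prove convergence to a single point in finite-state models, without assuming that maxima are isolated. General stochastic gradient algorithms are treated in \cite{dereich}, \cite{tadic2}, and rates under gradient domination are given in \cite{weissmann}. These convergence results hold on the event where the estimates stay in a compact set. The second part of the theory should show that the limit is the true model. Much less is known about it, since it depends on the global shape of a nonconcave function.

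The main positive result of the second kind is due to \AA str\"om and S\"oderstr\"om \cite{astrom}. For a scalar ARMA model of sufficient order, every stationary point of the asymptotic likelihood gives the true spectrum. This theorem is the basis of the global convergence theory for scalar ARMA models \cite{ljungsoderstrom}. Its proof uses the commutativity of scalar polynomials. To our knowledge, its multivariable counterparts are confined to autoregressions, where the problem is one of least squares, and to pure moving averages \cite{stoica}. With exogenous inputs, non-global local optima can occur even in scalar models \cite{goodwin}, \cite{soderstrom}; see \cite[Section 10.5]{ljung} for a survey. Global guarantees for other schemes rest on a positive real condition on the unknown system \cite{ljungsoderstrom}, on a related condition on its poles \cite{hardt}, or on an auxiliary consistent estimator \cite{lai}.

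Closely related landscapes have been studied in approximation and control. Stationary points of matrix rational $H^2$ approximation are analyzed in \cite{baratchart}. In linear quadratic Gaussian control, Tang, Zheng and Li \cite{tang} showed that every controllable and observable stationary point of full order is optimal; see also \cite{umenberger} for output estimation. These arguments are akin to the optimal projection equations of \cite{bernstein}. The difficulty lies with the non-minimal stationary points, which can be degenerate saddles \cite{tang}, \cite{zheng}. Such points cannot be ignored in identification, because every overparameterized model contains non-minimal systems.

In this paper, we settle the second part of the theory for linear models with any number of inputs and outputs. Let $N$ be the McMillan degree of the observed process. We prove that a state-space model with at least $N$ states has no non-global local maximum. We then prove that a vector ARMAX model with at least $N$ lags has no non-global stationary point of any kind. The two conditions coincide for a scalar output but differ in general, and an example shows that the second one is sharp even for correctly specified models. The key observation is that, at a stationary point, the predictable part of the adjoint process lies in a space of dimension at most $N$, however large the model is. From these results we derive the global convergence of the recursive algorithm and its rate.

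The paper is organized as follows. Section \ref{section1} defines the models and the algorithm and states the main results. Section \ref{section2} gives examples, including two which mark the limits of the results. The main results are proved in Section \ref{section1*}, and the claims of Section \ref{section2} in Section \ref{section2*}.

\section{Main Results}\label{section1}

The data form a strictly stationary, zero-mean process $\{z_n\}_{n\in\mathbb{Z}}$ in $\mathbb{R}^{d_z}$. The first $d_y$ components of $z_n$ are the output $y_n$. The remaining components, if any, are inputs, and they may depend on past outputs. We write $\Gamma_k=E(z_{n+k}z_n^T)$, and
\begin{align*}
N=\operatorname{rank}\,[\Gamma_{i+j-1}]_{i,j\ge1}
\end{align*}
is the McMillan degree of the data. The optimal linear prediction of $y_n$ from $\{z_k\}_{k<n}$ is denoted by $\hat y_n^\circ$, and $\Sigma$ is the covariance of $y_n-\hat y^\circ_n$. $L$ is the backward shift, and $\|\cdot\|$ is the Euclidean (Frobenius) norm. A square matrix is called stable if its spectral radius is less than one.

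We consider the two usual families of candidate models. In the \emph{vector ARMAX model with $m$ lags}, the predictor $\hat y_n(\theta)$ is the stationary solution of
\begin{align}\label{1.1}
M(L)\hat y_n(\theta)=B(L)z_n,\qquad
M(L)=I+\sum_{k=1}^mM_kL^k,\qquad B(L)=\sum_{k=1}^mB_kL^k .
\end{align}
Here $\theta=(\beta,W)$, the vector $\beta$ lists all entries of $M_1,\dots,M_m,B_1,\dots,B_m$, and the symmetric matrix $W$ is the inverse of the postulated innovation covariance. The parameter set $\Theta$ is the open set on which $W$ is positive definite and $\det M(\zeta)\ne0$ for $|\zeta|\le1$. The prediction error is $e_n(\theta)=y_n-\hat y_n(\theta)$. When there are no inputs, (\ref{1.1}) is the vector ARMA model $A(L)y_n=M(L)e_n$ with $A=M-B$. Up to a constant, the asymptotic Gaussian log-likelihood is
\begin{align}\label{1.2}
f(\theta)=\tfrac12\log\det W-\tfrac12E\big(e_n(\theta)^TWe_n(\theta)\big).
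\end{align}

In the \emph{state-space model with $d_x$ states}, the predictor is the steady-state Kalman filter
\begin{align}\label{1.3}
x_{n+1}=Fx_n+Kz_n,\qquad \hat y_n(\vartheta)=Cx_n .
\end{align}
The parameter is $\vartheta=(F,K,C,W)$, where $F\in\mathbb{R}^{d_x\times d_x}$ is stable, $W$ is positive definite, and the matrices are otherwise unrestricted. The log-likelihood $g(\vartheta)$ is defined as in (\ref{1.2}).

In either family, a parameter is called \emph{exact} if its predictor equals $\hat y_n^\circ$ and $W=\Sigma^{-1}$. With $f^\circ=-\frac12\log\det\Sigma-\frac12d_y$ and $\tilde y_n=\hat y_n(\theta)-\hat y_n^\circ$, we have
\begin{align}\label{1.4}
f^\circ-f(\theta)=\tfrac12\big(\operatorname{tr}(W\Sigma)-\log\det(W\Sigma)-d_y\big)
+\tfrac12E(\tilde y_n^TW\tilde y_n).
\end{align}
The same identity holds for $g$. Hence both log-likelihoods are at most $f^\circ$, with equality precisely at the exact parameters. When there are no inputs, an exact parameter reproduces the spectral density of the data.

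The recursive maximum likelihood algorithm for model (\ref{1.1}) is
\begin{align}
&\hat y_n=\Phi_n\beta_n,\qquad
\Psi_n=\Phi_n-\sum_{k=1}^mM_{k,n}\Psi_{n-k},\qquad e_n=y_n-\hat y_n,\label{1.5}\\
&\beta_{n+1}=\beta_n+\alpha_n\Psi_n^TW_ne_n,\qquad
W_{n+1}=W_n+\tfrac12\alpha_n(W_n^{-1}-e_ne_n^T),\qquad n\ge0.\label{1.6}
\end{align}
Here $\theta_n=(\beta_n,W_n)$, the matrices $M_{k,n}$ are read from $\beta_n$, and $\Phi_n$ is the matrix of the linear map $\beta\mapsto\sum_{k=1}^m(B_kz_{n-k}-M_k\hat y_{n-k})$. Recursion (\ref{1.5}) computes the filter and its derivative. The initial estimate $\theta_0\in\Theta$ and the initial filter values are arbitrary.

The estimates must be kept in $\Theta$. We use expanding truncations in the style of \cite{andrieu}, \cite{chen}. Fix increasing compact sets $Q_j\subset\Theta$, $j\ge0$, such that every compact subset of $\Theta$ lies in one of them. Fix also a sequence $\{\theta^j\}_{j\ge1}$ which is dense in $\Theta$. The \emph{truncated algorithm} follows (\ref{1.5}), (\ref{1.6}) with one exception. Suppose that $j$ resets have taken place, and that
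\begin{align}\label{1.7}
\theta_{n+1}\notin Q_j\quad\text{or}\quad\|\theta_{n+1}-\theta_n\|>\alpha_n^{1/2}.
\end{align}
Then $\theta_{n+1}$ is reset to $\theta^{j+1}$, and the stored values of $\hat y$ and $\Psi$ are set to zero. This device reacts only to instability. It never compares likelihood values, and it would not remove the estimates from a spurious maximum.

Our assumptions are as follows.

\begin{assumption}\label{a1}
$\{z_n\}$ has a rational spectral density which is finite and positive definite at every frequency.
\end{assumption}

\begin{assumption}\label{a2}
For every $q\ge2$, there exists $C_q<\infty$ such that
$E\|\sum_{i=1}^l(z_{i+k}z_i^T-\Gamma_k)\|^q\le C_ql^{q/2}$ for all $k\ge0$, $l\ge1$.
\end{assumption}

\begin{assumption}\label{a3}
$\alpha_n=\alpha(n+1)^{-a}$ for some $\alpha>0$ and $a\in(2/3,1)$.
\end{assumption}

Assumption \ref{a1} implies that $N$ is finite and $\Sigma$ is positive definite. It also implies that $\hat y_n^\circ$ has a realization (\ref{1.3}) with $N$ states and a stable matrix $F^\circ$ \cite[Chapter 1]{hannan}. Assumption \ref{a2} is a weak dependence condition, verified for the standard models in Section \ref{section2}. The data need not be Gaussian.

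For the algorithm without truncation, $\Lambda$ denotes the event that $\{\theta_n\}$ stays in a compact subset of $\Theta$ and $\theta_{n+1}-\theta_n\to0$. We can now state the main results.

\begin{theorem}[Stationary Points]\label{theorem1}
Let Assumption \ref{a1} hold, and let $m\ge N$. Then the following is true:
\begin{enumerate}
\item Every stationary point of $f$ is exact. The stationary points form a nonempty set $\Theta\cap\mathcal A$, where $\mathcal A$ is an affine space.
\item For every compact $Q\subset\Theta$, there exists $C_Q<\infty$ such that
$f^\circ-f(\theta)\le C_Q\|\nabla f(\theta)\|^2$ for all $\theta\in Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Local Maxima]\label{theorem2}
Let Assumption \ref{a1} hold. Then the following is true:
\begin{enumerate}
\item If $d_x\ge N$, every local maximum of $g$, strict or not, is exact.
\item If $md_y\ge N$, every local maximum of $f$, strict or not, is exact. In particular, this holds for every correctly specified vector ARMA model, i.e., whenever $z_n=y_n$ and $\Theta$ contains an exact parameter.
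\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence and Convergence Rate]\label{theorem3}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $m\ge N$. Then, w.p.1 on $\Lambda$, the limit $\hat\theta=\lim_{n\to\infty}\theta_n$ exists and is exact, and
\begin{align}\label{1.8}
f^\circ-f(\theta_n)=O(n^{-a+\varepsilon}),\qquad
\|\nabla f(\theta_n)\|^2=O(n^{-a+\varepsilon})
\end{align}
for every $\varepsilon>0$.
\end{theorem}

\begin{theorem}[Global Convergence]\label{theorem4}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $m\ge N$. Then, for every initial value, w.p.1 the truncated algorithm is reset only finitely many times, converges to an exact parameter, and satisfies (\ref{1.8}) for every $\varepsilon>0$.
\end{theorem}

There is also a consequence for batch estimation. Let $f_n$ be defined by (\ref{1.2}), with the expectation replaced by the average over times $1,\dots,n$, and with the filter started from zero.

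\begin{corollary}\label{corollary1}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $m\ge N$. Then, w.p.1, for every compact $Q\subset\Theta$ and $\varepsilon>0$, all stationary points $\theta\in Q$ of $f_n$ satisfy $f^\circ-f(\theta)=O(n^{-1+\varepsilon})$ uniformly.
\end{corollary}

For $d_z=d_y=1$, Theorem \ref{theorem1}(i) is the theorem of \cite{astrom} for equal orders. With several outputs, that theorem splits in two. Correct specification rules out spurious local maxima (Theorem \ref{theorem2}), but it does not rule out saddle points (Proposition \ref{proposition3} below). Saddle points disappear once $m\ge N$. Only an upper bound on $N$ has to be known. When inputs are present, $N$ includes their dynamics, so there is no conflict with the local optima found in \cite{goodwin}, \cite{soderstrom}.

In comparison with the results of \cite{tadic1}, \cite{tadic2}, the limit in Theorem \ref{theorem4} is identified as the true model, stability is proved rather than assumed, and the rate involves no unknown \L ojasiewicz exponent. The maxima are in general still non-isolated, with a singular Hessian. The rate (\ref{1.8}) approaches the parametric rate $1/n$ as $a\to1$. The results are asymptotic: we do not bound $C_Q$ or the time of the last reset.

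\section{Examples}\label{section2}

The first two examples verify the assumptions. The other two show where the conclusions stop being true.

\subsection{Linear State-Space Systems}

Let $X_{n+1}=AX_n+D_1w_n$ and $z_n=D_2X_n+D_3w_n$, where $A$ is stable and $X_n$ is the stationary solution. The noise $\{w_n\}$ is i.i.d., with zero mean and finite moments of all orders. A plant in closed loop with a stabilizing linear controller has this form, with $X_n$ comprising the states of both.

\begin{proposition}\label{proposition1}
If the spectral density of $\{z_n\}$ is positive definite at every frequency, then Assumptions \ref{a1} and \ref{a2} hold, and $N\le\dim X_n$.
\end{proposition}

Thus Theorems \ref{theorem1}--\ref{theorem4} apply whenever $m$ and $d_x$ are at least $\dim X_n$. If the noise is Gaussian, the algorithm identifies the true conditional law of the output given the past.

\subsection{Hidden Markov Models with Finitely Many States}

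Let $\{X_n\}$ be a stationary, irreducible and aperiodic Markov chain with $N_x$ states. Given the chain, let $Y_n\in\mathbb{R}^{d_y}$ be independent, with the law of $Y_n$ depending only on $X_n$. Put $z_n=y_n=Y_n-E(Y_n)$.

\begin{proposition}\label{proposition2}
If $Y_n$ has finite moments of all orders and $E(\operatorname{Cov}(Y_n|X_n))$ is positive definite, then Assumptions \ref{a1} and \ref{a2} hold, and $N\le N_x-1$.
\end{proposition}

In this case $f$ is a quasi-likelihood. For $m\ge N_x-1$, the truncated algorithm converges globally to the optimal linear filter of the hidden Markov model.

\subsection{Sharpness of the Number of Lags}

\begin{proposition}\label{proposition3}
For every $m\ge1$, there exists a Gaussian process with $d_z=d_y=2$ and $N=m+1$ which satisfies Assumption \ref{a1}, and for which the model with $m$ lags has both an exact parameter and a stationary point that is not exact.
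\end{proposition}

By Theorem \ref{theorem2}, this stationary point is not a local maximum.

\subsection{Exact Likelihood of Finite-State Models}

Let $\{X_n\}$ be the stationary symmetric Markov chain on $\{-1,1\}$ with $E(X_0X_1)=r\in(-1,0)$. Let the observations $Y_n\in\{-1,1\}$ be conditionally independent given the chain, with conditional mean $bX_n$, where $b\in(0,1)$. Consider candidate models with $N_x\ge2$ states, a positive transition matrix $P$, and observation probabilities $(1+\delta_xy)/2$, where $\delta\in(-1,1)^{N_x}$. This family contains the true model.

\begin{proposition}\label{proposition4}
For every $N_x\ge2$, there is a nonempty open set of transition matrices $P$ such that $(P,\delta)=(P,0)$ is a local, but not a global, maximum of the exact asymptotic log-likelihood.
\end{proposition}

Hence Theorems \ref{theorem1} and \ref{theorem2} have no analogue for the exact likelihood studied in \cite{tadic1}, however many states the candidate model has.

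\section{Proof of Main Results}\label{section1*}

\subsection{Optimal Predictor and Its Properties}

For a random vector $\eta$, let $[\eta]$ be the span of its components in $L^2$. We write $\eta\perp\eta'$ if $[\eta]$ and $[\eta']$ are orthogonal. Let $\mathcal P_n$ be the closed span of the spaces $[z_k]$, $k<n$, and let $\Pi_n$ be the orthogonal projection onto $\mathcal P_n$, applied componentwise. Put
\begin{align*}
\mathcal S_n=\sum_{j\ge0}[\Pi_nz_{n+j}].
\end{align*}
A finite combination $\sum_jv_j^Tz_{n+j}$ is orthogonal to $\mathcal P_n$ if and only if $(v_j)$ lies in the left kernel of the Hankel matrix $[\Gamma_{i+j-1}]$. Therefore $\dim\mathcal S_n=N$.

All processes in this and the next two subsections are obtained from $\{z_n\}$ by time-invariant linear filters with summable coefficients. Hence a linear or orthogonality relation between them which holds at one time holds at all times. Assumption \ref{a1} is in force throughout.

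\begin{lemma}\label{lemma1}
Let $x_n$ be the state of (\ref{1.3}), and let $e_n=y_n-Cx_n$. Let $\mathcal R_n$ be the orthogonal complement of $[x_n]$ in $\mathcal S_n+[x_n]$. Then $\dim\mathcal R_n\le N$. Moreover, if $\eta=\sum_{j\ge0}R_je_{n+j}$ with $\sum_j\|R_j\|<\infty$, then
\begin{align}\label{l1.1}
\Pi_n\eta=\sigma-\Big(\sum_{j\ge0}R_jCF^j\Big)x_n,\qquad[\sigma]\subset\mathcal S_n .
\end{align}
If in addition $\eta\perp x_n$, then $[\Pi_n\eta]\subset\mathcal R_n$.
\end{lemma}

\begin{IEEEproof}
The dimension bound follows from $\dim\mathcal S_n=N$. We have $[x_n]\subset\mathcal P_n$ and
\begin{align*}
e_{n+j}=y_{n+j}-\sum_{i=0}^{j-1}CF^{j-1-i}Kz_{n+i}-CF^jx_n .
\end{align*}
The first two terms on the right are projected into $\mathcal S_n$, which is finite-dimensional and hence closed. This gives (\ref{l1.1}). Finally, $\eta\perp x_n$ implies $\Pi_n\eta\perp x_n$.
\end{IEEEproof}

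\begin{lemma}\label{lemma2}
Suppose that a process $\{\eta_n\}$ and an integer $k\ge0$ satisfy
\begin{align*}
[\Pi_n\eta_{n+k}]\subset\sum_{j=0}^{k-1}[\Pi_n\eta_{n+j}],\qquad
\eta_{n+j}\perp z_{n-1}\quad(0\le j<k).
\end{align*}
Then $\Pi_n\eta_n=0$.
\end{lemma}

\begin{IEEEproof}
There are matrices $R_j$, independent of $n$, such that $\eta_{n+k}-\sum_{j<k}R_j\eta_{n+j}$ is orthogonal to $\mathcal P_n$. Put $D_i=E(\eta_{n+i}z_{n-1}^T)$. Since $[z_{n-1}]\subset\mathcal P_{n+i}$, we get $D_{i+k}=\sum_{j<k}R_jD_{i+j}$ for all $i\ge0$. As $D_j=0$ for $0\le j<k$, all $D_i$ with $i\ge0$ vanish. Thus $\eta_n\perp z_{n-1-i}$ for all $i\ge0$.
\end{IEEEproof}

We also need the observer form of model (\ref{1.1}). Fix $\theta\in\Theta$ and write $\hat y_n=\hat y_n(\theta)$. For $0\le i<m$, put
\begin{align}
x_n^i&=\sum_{k=i+1}^m(B_kz_{n+i-k}-M_k\hat y_{n+i-k})\label{o.1}\\
&=\hat y_{n+i}-\sum_{k=1}^i(B_kz_{n+i-k}-M_k\hat y_{n+i-k}),\label{o.2}
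\end{align}
where the second equality is (\ref{1.1}) at time $n+i$. With $x_n^m=0$, we have
\begin{align}\label{o.3}
x_{n+1}^i=x_n^{i+1}-M_{i+1}x_n^0+B_{i+1}z_n,\qquad\hat y_n=x_n^0 .
\end{align}
So $x_n=(x_n^0,\dots,x_n^{m-1})$ is the state of a model (\ref{1.3}) with $md_y$ states. Its matrix $F$ is a block companion matrix of $M$, and is therefore stable.

\subsection{Stationary Points}

\begin{IEEEproof}[Proof of Theorem \ref{theorem1}]
Let $\theta$ be a stationary point, and suppress it in the notation. Write $M(L)^{-1}=\sum_{j\ge0}H_jL^j$ and define the adjoint process
\begin{align*}
\lambda_n=\sum_{j\ge0}H_j^TWe_{n+j}.
\end{align*}
With $M_0=I$, it satisfies $We_n=\sum_{k=0}^mM_k^T\lambda_{n+k}$. A variation of the coefficients in (\ref{1.1}) gives $\delta\hat y_n=M(L)^{-1}(\delta B(L)z_n-\delta M(L)\hat y_n)$. Hence
\begin{align}\label{t1.1}
\delta f=E(e_n^TW\delta\hat y_n)
=\sum_{k=1}^mE\big(\lambda_n^T(\delta B_kz_{n-k}-\delta M_k\hat y_{n-k})\big).
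\end{align}
Stationarity with respect to $\beta$ therefore means
\begin{align}\label{t1.2}
\lambda_n\perp z_{n-k},\qquad\lambda_n\perp\hat y_{n-k}\qquad(1\le k\le m).
\end{align}

We claim that the observer state satisfies
\begin{align}\label{t1.3}
\lambda_{n+j}\perp x_n\qquad(0\le j\le m).
\end{align}
If $j\le i$, use (\ref{o.1}). The terms there lag behind time $n+j$ by $j-i+k$ steps, and $j+1\le j-i+k\le m$. If $i<j\le m$, use (\ref{o.2}). The lags are then between $j-i\ge1$ and $j\le m$. In both cases (\ref{t1.2}) gives $\lambda_{n+j}\perp x_n^i$, which proves the claim.

By (\ref{t1.3}) and Lemma \ref{lemma1}, the spaces
\begin{align*}
\mathcal D^k=\sum_{j=0}^{k-1}[\Pi_n\lambda_{n+j}],\qquad0\le k\le m+1,
\end{align*}
form an increasing chain inside $\mathcal R_n$, starting from $\mathcal D^0=\{0\}$. As $\dim\mathcal R_n\le N\le m$, not all of its $m+1$ inclusions can be strict. So $\mathcal D^{k+1}=\mathcal D^k$ for some $k\le m$. By (\ref{t1.2}), $\lambda_{n+j}\perp z_{n-1}$ for $0\le j<k$. Lemma \ref{lemma2} now gives $\Pi_n\lambda_n=0$ for all $n$. Consequently,
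\begin{align*}
W\Pi_ne_n=\sum_{k=0}^mM_k^T\Pi_n\Pi_{n+k}\lambda_{n+k}=0 .
\end{align*}
This means $\hat y_n=\hat y_n^\circ$. Stationarity with respect to $W$ gives $W^{-1}=E(e_ne_n^T)=\Sigma$. Thus $\theta$ is exact. Conversely, exact parameters are maxima, and hence stationary.

The exact parameters are the points of $\Theta$ in the affine space
\begin{align*}
\mathcal A=\{(\beta,W):M(L)\hat y_n^\circ=B(L)z_n,\ W=\Sigma^{-1}\}.
\end{align*}
To see that there is one, take $M(L)=\det(I-F^\circ L)\,I$. Its product with the transfer function of $\hat y_n^\circ$ is a polynomial $B$ of degree at most $N\le m$, with $B(0)=0$. This proves (i).

For (ii), note that $\tilde y_n=M(L)^{-1}(B(L)z_n-M(L)\hat y_n^\circ)$. Both $M$ and $M^{-1}$ are bounded on the unit circle, uniformly over compact subsets of $\Theta$. The map $\beta\mapsto B(L)z_n-M(L)\hat y_n^\circ$ is affine, so its $L^2$ norm is comparable to the distance from its zero set. Hence (\ref{1.4}) shows that, on each compact subset of $\Theta$,
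\begin{align}\label{t1.4}
c\,d(\theta,\mathcal A)^2\le f^\circ-f(\theta)\le c^{-1}d(\theta,\mathcal A)^2
\end{align}
for some $c>0$. It follows that, at points of $\Theta\cap\mathcal A$, the Hessian of $f$ is negative definite on the orthogonal complement of the direction space of $\mathcal A$. Taylor's formula then gives $\|\nabla f(\theta)\|\ge c'd(\theta,\mathcal A)$, with $c'>0$, on a neighborhood of $Q\cap\mathcal A$. On the rest of $Q$, the gradient is bounded away from zero by (i) and compactness. Together with (\ref{t1.4}), this proves (ii).
\end{IEEEproof}

\subsection{Local Maxima}

The minimal case below is the counterpart of the results in \cite{baratchart}, \cite{tang}. The idea of probing a non-minimal point with an idle mode appears in \cite{tang}, \cite{zheng}. Here it is combined with analytic continuation, which removes any condition on the point.

\begin{IEEEproof}[Proof of Theorem \ref{theorem2}]
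For model (\ref{1.3}), put
\begin{align*}
\mu_n=\sum_{j\ge0}(F^T)^jC^TWe_{n+j}=C^TWe_n+F^T\mu_{n+1}.
\end{align*}
Differentiating (\ref{1.3}), we obtain
\begin{align}\label{t2.1}
\nabla_Cg=WE(e_nx_n^T),\qquad\nabla_Fg=E(\mu_{n+1}x_n^T),\qquad\nabla_Kg=E(\mu_{n+1}z_n^T).
\end{align}
The function $g$ is real-analytic, since the transfer function of (\ref{1.3}) is analytic in $\vartheta$, uniformly on the unit circle. Let $d_x\ge N$, and let $\vartheta$ be a local maximum. It suffices to show that $\Pi_ne_n=0$, because stationarity in $W$ then gives $W=\Sigma^{-1}$. We consider three cases.

{\em Case 1: $(F,K)$ is controllable and $(C,F)$ is observable.}
By (\ref{t2.1}), $e_n\perp x_n$, $\mu_{n+1}\perp x_n$ and $\mu_{n+1}\perp z_n$. Hence $\mu_n\perp x_n$ as well. Let the components of $s_n$ form a basis of $\mathcal S_n$. Lemma \ref{lemma1} gives a $d_x\times N$ matrix $T$ such that
\begin{align}\label{t2.2}
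\Pi_n\mu_n=Ts_n-Ox_n,\qquad O=\sum_{j\ge0}(F^T)^jC^TWCF^j .
\end{align}
The matrix $O$ is positive definite by observability. So is $E(x_nx_n^T)$, by controllability and Assumption \ref{a1}. Since $\mu_n\perp x_n$, the matrix $TE(s_nx_n^T)=OE(x_nx_n^T)$ has rank $d_x$. Therefore $d_x=N$ and $T$ is invertible.

Now (\ref{t2.2}) yields $\mathcal S_n\subset[\Pi_n\mu_n]+[x_n]$. As $[\Pi_n\mu_n]\subset\mathcal R_n$, this means $[\Pi_n\mu_n]=\mathcal R_n$. By Lemma \ref{lemma1}, $[\Pi_n\mu_{n+1}]\subset\mathcal R_n$. Since also $\mu_n\perp z_{n-1}$, Lemma \ref{lemma2} with $k=1$ gives $\Pi_n\mu_n=0$. So $\mathcal R_n=\{0\}$, and $\Pi_ne_n=0$ by Lemma \ref{lemma1}.

{\em Case 2: $(F,K)$ is not controllable.}
A change of state basis, which preserves $g$, brings the model to the form
\begin{align*}
F=\begin{bmatrix}F_{11}&F_{12}\\0&F_{22}\end{bmatrix},\qquad
K=\begin{bmatrix}K_1\\0\end{bmatrix},\qquad C=\begin{bmatrix}C_1&C_2\end{bmatrix},
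\end{align*}
where the second block is nonempty. The predictor does not depend on $(F_{12},F_{22},C_2)$, as long as $F_{22}$ is stable. Every small change of these three blocks therefore gives another local maximum. Thus $\nabla_Kg$, as a function of these blocks, vanishes on an open set. It is analytic, and its domain is connected because the set of stable matrices is star-shaped. So it vanishes on the whole domain.

Take $F_{12}=0$ and $F_{22}=tI$. The second block of $\nabla_Kg=0$ reads
\begin{align*}
C_2^TW\sum_{j\ge0}t^jE(e_{n+1+j}z_n^T)=0
\end{align*}
for all $C_2$ and all $t\in(-1,1)$, where $e_n$ is the original prediction error. Every coefficient of the power series must vanish, which is the relation $\Pi_ne_n=0$.

{\em Case 3: $(C,F)$ is not observable.}
In a suitable basis,
\begin{align*}
F=\begin{bmatrix}F_{11}&0\\F_{21}&F_{22}\end{bmatrix},\qquad
K=\begin{bmatrix}K_1\\K_2\end{bmatrix},\qquad C=\begin{bmatrix}C_1&0\end{bmatrix},
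\end{align*}
and the predictor does not depend on $(F_{21},F_{22},K_2)$. As in Case 2, $\nabla_Cg$ vanishes for all admissible values of these blocks. For $F_{21}=0$ and $F_{22}=tI$, this gives
\begin{align*}
\sum_{j\ge0}t^jE(e_nz_{n-1-j}^T)K_2^T=0
\end{align*}
for all $K_2$ and all $t\in(-1,1)$. Again $\Pi_ne_n=0$. This proves (i).

To prove (ii), let $\theta$ be a local maximum of $f$, and let $\vartheta=(F,K,C,W)$ be its observer form (\ref{o.3}). For this form, the square matrix with block rows $C,CF,\dots,CF^{m-1}$ is invertible, and $\sum_{k=0}^mM_kCF^{m-k}=0$. Hence, for $\vartheta'=(F',K',C',W')$ near $\vartheta$, there are unique matrices $M_k'$ with $M_0'=I$ and
\begin{align*}
\sum_{k=0}^mM_k'C'(F')^{m-k}=0,
\end{align*}
and they depend continuously on $\vartheta'$. By this relation, $B'(L)=M'(L)C'(I-F'L)^{-1}K'L$ is a polynomial of degree at most $m$. We have thus defined a continuous map $\vartheta'\mapsto\theta'\in\Theta$ near $\vartheta$. It preserves the predictor and sends $\vartheta$ to $\theta$. So $\vartheta$ is a local maximum of $g$ with $md_y\ge N$ states, and (i) applies.

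Finally, suppose that $z_n=y_n$ and that some $\theta\in\Theta$ is exact. In its observer form, $x_{n+1}=(F+KC)x_n+K(y_n-\hat y_n^\circ)$. Thus $\Pi_ny_{n+j}=C(F+KC)^jx_n$ for all $j\ge0$. Hence $\mathcal S_n\subset[x_n]$ and $N\le md_y$.
\end{IEEEproof}

\subsection{Decomposition of Algorithm (\ref{1.5}), (\ref{1.6})}

In this subsection and the next, Assumptions \ref{a1}--\ref{a3} hold and $m\ge N$. We write $\gamma_n=\sum_{i<n}\alpha_i$, and fix $\varepsilon>0$ with $4\varepsilon<3a/2-1$.

Let $\xi_n$ collect the stored values $\hat y_{n-k}$, $\Psi_{n-k}$, $1\le k\le m$, and let $Z_n=(z_n,\dots,z_{n-m})$. The algorithm has the form
\begin{align}\label{d.1}
\xi_{n+1}=\mathbf F(\theta_n)\xi_n+\mathbf K(\theta_n)Z_n,\qquad
\theta_{n+1}=\theta_n+\alpha_nG(\theta_n,\xi_n,Z_n).
\end{align}
Here $\mathbf F$ and $\mathbf K$ are affine in $\theta$. Apart from the term $W^{-1}/2$, the function $G$ is a quadratic form in $(\xi,Z)$ whose coefficients are polynomial in $\theta$. The matrix $\mathbf F(\theta)$ is block triangular, with companion matrices of $M$ on its diagonal, so it is stable for $\theta\in\Theta$. For a fixed $\theta$, put
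\begin{align*}
\xi_n(\theta)=\sum_{j\ge0}\mathbf F(\theta)^j\mathbf K(\theta)Z_{n-1-j},\qquad
G_n(\theta)=G(\theta,\xi_n(\theta),Z_n).
\end{align*}
Then $E(G_n(\theta))=\nabla f(\theta)$. Consequently,
\begin{align}\label{d.2}
G_n(\theta)-\nabla f(\theta)=\sum_{j,l\ge0}c_{jl}(\theta)\big(z_{n-j}z_{n-l}^T-\Gamma_{l-j}\big)
\end{align}
for some linear maps $c_{jl}(\theta)$.

Let $Q\subset\Theta$ be compact. The spectral radius of $\mathbf F$ is bounded away from one near $Q$. So there exist $\varrho\in(0,1)$ and $C_Q<\infty$ such that the norm and the Lipschitz constant on $Q$ are at most $C_Q\varrho^j$ for $\mathbf F^j\mathbf K$, and at most $C_Q\varrho^{j+l}$ for $c_{jl}$.

Next, choose $l$ with $\|\mathbf F(\theta)^l\|\le1/4$ on $Q$. By uniform continuity, there is $\delta_Q>0$ such that every product of $l$ matrices $\mathbf F(\theta_i)$ has norm at most $1/2$, provided that the $\theta_i$ lie in $Q$ and consecutive ones are within $\delta_Q$ of each other. After increasing $\varrho$ and $C_Q$, all such sequences satisfy
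\begin{align}\label{d.3}
\|\mathbf F(\theta_k)\cdots\mathbf F(\theta_n)\|\le C_Q\varrho^{k-n}.
\end{align}

\begin{lemma}\label{lemma3}
W.p.1, there exists $\tilde C<\infty$ such that, for all $i,j\in\mathbb Z$ and $l\ge1$,
\begin{align*}
\|z_i\|\le\tilde C(1+|i|)^\varepsilon,\qquad
\Big\|\sum_{t=i}^{i+l-1}(z_{t+j}z_t^T-\Gamma_j)\Big\|
\le\tilde Cl^{1/2}\big((1+|i|)(1+|j|)l\big)^\varepsilon .
\end{align*}
\end{lemma}

\begin{IEEEproof}
By transposition and stationarity, Assumption \ref{a2} holds for negative lags too. Apply Markov's inequality with $q=2/\varepsilon$. The second bound with $\tilde C=1$ fails with probability at most $C_q((1+|i|)(1+|j|)l)^{-2}$, which is summable over $i,j,l$. The Borel--Cantelli lemma gives the second bound. The first follows from its case $j=0$, $l=1$.
\end{IEEEproof}

From now on we fix a sample path for which Lemma \ref{lemma3} holds. Fix also a compact set $Q\subset\Theta$ and a number $R\ge0$. We call an interval of integers $[n_0,n_1]$, $n_0\ge1$, \emph{regular} if:
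\begin{itemize}
\item $\|\xi_{n_0}\|\le R$, and (\ref{d.1}) holds without resets for $n_0\le n<n_1$;
\item $\theta_n\in Q$ for $n_0\le n\le n_1$;
\item $\|\theta_{n+1}-\theta_n\|\le\delta_Q$ for $n_0\le n<n_1$.
\end{itemize}
Constants denoted by $\tilde C$ may depend on the sample path, $Q$, $R$ and $\varepsilon$. Constants denoted by $C_Q$ do not depend on the sample path or on $R$. Neither kind depends on $n_0$ or $n_1$, and their values may change from line to line.

\begin{lemma}\label{lemma4}
On a regular interval $[n_0,n_1]$, the following is true:
\begin{enumerate}
\item $\|G(\theta_n,\xi_n,Z_n)\|\le\tilde Cn^{2\varepsilon}$ for $n_0\le n\le n_1$.
\item If $n_0\le n\le k\le n_1$ and $\gamma_k-\gamma_n\le1$, then
\begin{align}\label{l4.1}
\Big\|\theta_k-\theta_n-\sum_{i=n}^{k-1}\alpha_i\nabla f(\theta_i)\Big\|\le\rho_n,
\qquad\rho_n=\tilde Cn^{-a/2+4\varepsilon}.
\end{align}
\end{enumerate}
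\end{lemma}

\begin{IEEEproof}
By (\ref{d.1}), (\ref{d.3}) and Lemma \ref{lemma3}, $\|\xi_n\|\le\tilde Cn^\varepsilon$. This gives (i). The same bound holds for the norm and the Lipschitz constant of $\xi_n(\cdot)$ on $Q$.

The difference $D_n=\xi_n-\xi_n(\theta_n)$ satisfies
\begin{align*}
D_{n+1}=\mathbf F(\theta_n)D_n+\xi_{n+1}(\theta_n)-\xi_{n+1}(\theta_{n+1}).
\end{align*}
So (\ref{d.3}) and (i) yield $\|D_n\|\le\tilde C(\varrho^{n-n_0}n_0^\varepsilon+\alpha_nn^{3\varepsilon})$. For $n$ and $k$ as in (ii), we have $k-n\le\tilde Cn^a$, and therefore
\begin{align}\label{l4.2}
\sum_{i=n}^{k-1}\alpha_i\|G(\theta_i,\xi_i,Z_i)-G_i(\theta_i)\|
\le\tilde C\sum_{i=n}^{k-1}\alpha_ii^\varepsilon\|D_i\|\le\tilde Cn^{-a+4\varepsilon}.
\end{align}

It remains to bound $\sum_{i=n}^{k-1}\alpha_i(G_i(\theta_i)-\nabla f(\theta_i))$. We use (\ref{d.2}) and sum by parts for each pair $(j,l)$. By Lemma \ref{lemma3}, the partial sums of $z_{i-j}z_{i-l}^T-\Gamma_{l-j}$ over $n\le i<k$ are at most $\tilde C(1+j+l)n^{a/2+2\varepsilon}$. The maximum plus the total variation of the weights $\alpha_ic_{jl}(\theta_i)$ is at most
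\begin{align*}
\tilde C\varrho^{j+l}\alpha_n\Big(1+\sum_{i=n}^{k-1}\|\theta_{i+1}-\theta_i\|\Big)
\le\tilde C\varrho^{j+l}n^{-a+2\varepsilon}.
\end{align*}
Multiplying the two bounds and summing over $j,l$, we get $\tilde Cn^{-a/2+4\varepsilon}$. With (\ref{l4.2}), this proves (ii).
\end{IEEEproof}

\subsection{Convergence and Convergence Rate}

Put $\Delta(\theta)=f^\circ-f(\theta)$ and $\kappa=3a/2-1-4\varepsilon>0$. By Theorem \ref{theorem1} and (\ref{t1.4}), the quantities $\Delta(\theta)$, $\|\nabla f(\theta)\|^2$ and $d(\theta,\mathcal A)^2$ are comparable on $Q$.

\begin{lemma}\label{lemma5}
There exist $c_Q>0$ and an integer $n_Q$ such that, on every regular interval with $n_0\ge n_Q$, and for all $n_0\le n\le n_1$,
\begin{align}
\Delta(\theta_n)&\le C_Qe^{-c_Q(\gamma_n-\gamma_{n_0})}\Delta(\theta_{n_0})+\tilde Cn^{-a+8\varepsilon},\label{l5.1}\\
\|\theta_n-\theta_{n_0}\|&\le C_Q\Delta(\theta_{n_0})^{1/2}+\tilde Cn_0^{-\kappa}.\label{l5.2}
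\end{align}
\end{lemma}

\begin{IEEEproof}
Let $h\in(0,1/2)$ be small, depending only on $Q$, and take $n_Q$ so large that $\alpha_{n_Q}\le h$. Put $k_0=n_0$, and let $k_{j+1}$ be the first integer with $\gamma_{k_{j+1}}-\gamma_{k_j}\ge h$. This difference is at most $2h$.

Write $n=k_j$. The gradient is Lipschitz on $Q$. So, for small $h$, (\ref{l4.1}) gives
\begin{align}\label{l5.3}
\|\theta_i-\theta_n\|\le4h\|\nabla f(\theta_n)\|+2\rho_n,\qquad n\le i\le\min\{k_{j+1},n_1\}.
\end{align}
Suppose that $k=k_{j+1}\le n_1$. Inserting (\ref{l5.3}) into (\ref{l4.1}), we get
\begin{align*}
\|\theta_k-\theta_n-(\gamma_k-\gamma_n)\nabla f(\theta_n)\|\le C_Qh^2\|\nabla f(\theta_n)\|+2\rho_n .
\end{align*}
Taylor's formula then yields
\begin{align*}
\Delta(\theta_k)\le\Delta(\theta_n)-h\|\nabla f(\theta_n)\|^2
+C_Q\big(h^2\|\nabla f(\theta_n)\|^2+\rho_n\|\nabla f(\theta_n)\|+\rho_n^2\big).
\end{align*}
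Fix $h$ with $C_Qh\le1/4$. Using Young's inequality and Theorem \ref{theorem1}(ii), we find $c\in(0,1)$, depending only on $Q$, such that $\Delta(\theta_k)\le(1-c)\Delta(\theta_n)+C_Q\rho_n^2$. For $n_Q$ large, the ratios $\rho_{k_j}^2/\rho_{k_{j+1}}^2$ are at most $(1-c)^{-1/2}$. Iteration therefore gives
\begin{align}\label{l5.4}
\Delta(\theta_{k_j})\le(1-c)^j\Delta(\theta_{n_0})+C_Q\rho_{k_j}^2 .
\end{align}
Inequality (\ref{l5.1}) follows from (\ref{l5.3}), (\ref{l5.4}) and the comparability of $\Delta$ with $d(\cdot,\mathcal A)^2$.

Finally, sum (\ref{l5.3}) over the blocks and use (\ref{l5.4}). This bounds $\|\theta_n-\theta_{n_0}\|$ by $C_Q\Delta(\theta_{n_0})^{1/2}+C_Q\sum_j\rho_{k_j}$. The step-sizes in each block add up to at least $h$, so
\begin{align*}
\sum_{j\ge0}\rho_{k_j}\le C_Q\sum_{i\ge n_0}\alpha_i\rho_i\le\tilde Cn_0^{-\kappa}.
\end{align*}
This proves (\ref{l5.2}).
\end{IEEEproof}

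\begin{IEEEproof}[Proof of Theorem \ref{theorem3}]
Consider a sample path in $\Lambda$. There are a compact set $Q$ and an integer $n_0\ge n_Q$ such that all intervals $[n_0,n_1]$ are regular, with $R=\|\xi_{n_0}\|$. The difference $\gamma_n-\gamma_{n_0}$ grows like $n^{1-a}$. So (\ref{l5.1}) gives $\Delta(\theta_n)=O(n^{-a+8\varepsilon})$. Letting $\varepsilon$ tend to zero along a sequence, we obtain (\ref{1.8}).

By (\ref{l5.3}), the iterates move by at most $O(k_j^{-a/2+4\varepsilon})$ within the $j$th block. These bounds are summable over $j$, as shown at the end of the last proof. Hence $\theta_n$ converges to some $\hat\theta\in Q$. Since $\Delta(\hat\theta)=0$, this parameter is exact.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{theorem4}]
Fix an exact parameter $\theta^\circ$, and a closed ball $Q\subset\Theta$ with center $\theta^\circ$ and radius $2r$. Take $R=0$. Choose a ball $U\subset Q$ around $\theta^\circ$ on which
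\begin{align*}
\|\theta-\theta^\circ\|+C_Q\Delta(\theta)^{1/2}\le r/2,
\end{align*}
where $C_Q$ is the constant in (\ref{l5.2}).

Suppose that there are infinitely many resets. The sequence $\{\theta^j\}$ visits $U$ infinitely often. So there are arbitrarily large times $n_0$ at which a reset puts $\theta_{n_0}$ in $U$, sets $\xi_{n_0}=0$, and leaves a current truncation set which contains $Q$. Take such an $n_0\ge n_Q$, so large that the constants of Lemmas \ref{lemma4} and \ref{lemma5} satisfy
\begin{align*}
\tilde Cn_0^{-\kappa}\le r/2,\qquad
\tilde C\alpha_nn^{2\varepsilon}\le\min\{r,\delta_Q,\alpha_n^{1/2}\}\quad(n\ge n_0).
\end{align*}

The interval $[n_0,n_0]$ is regular. If $[n_0,n_1]$ is regular, then $\|\theta_{n_1}-\theta^\circ\|\le r$ by (\ref{l5.2}). By Lemma \ref{lemma4}(i), the next step has length at most $\min\{r,\delta_Q,\alpha_{n_1}^{1/2}\}$. So it ends in $Q$, neither condition in (\ref{1.7}) occurs, and $[n_0,n_1+1]$ is regular. By induction, there is no reset after time $n_0$, which is a contradiction.

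After the last reset, the estimates stay in one compact set $Q_j$, and their increments are at most $\alpha_n^{1/2}$. The proof of Theorem \ref{theorem3} now applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{corollary1}]
Starting the filter from zero changes $\xi_i(\theta)$ by $O(\varrho^i)$, uniformly on $Q$. Hence $\nabla f_n(\theta)=n^{-1}\sum_{i=1}^nG_i(\theta)+O(n^{-1})$. By (\ref{d.2}) and Lemma \ref{lemma3}, which do not involve the step-sizes,
\begin{align*}
\sup_{\theta\in Q}\|\nabla f_n(\theta)-\nabla f(\theta)\|=O(n^{-1/2+\varepsilon})
\end{align*}
for every small $\varepsilon>0$. Theorem \ref{theorem1}(ii) completes the proof.
\end{IEEEproof}

\section{Proof of Propositions \ref{proposition1}--\ref{proposition4}}\label{section2*}

\begin{lemma}\label{lemma6}
Let $z_n=\sum_{j\ge0}h_jw_{n-j}$, where $\sum_j\|h_j\|<\infty$ and $\{w_n\}$ is a stationary martingale difference sequence with finite moments of all orders. Suppose that the sums $\sum_{i=1}^l(w_iw_i^T-E(w_iw_i^T))$ are $O(l^{1/2})$ in every $L^q$. Then Assumption \ref{a2} holds.
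\end{lemma}

\begin{IEEEproof}
Expand $z_{i+k}z_i^T-\Gamma_k$ as a double series in the centered products $w_{i+k-j}w_{i-j'}^T$. If $k-j\ne-j'$, these products are martingale differences in $i$. Burkholder's inequality then bounds their sums by $O(l^{1/2})$ in $L^q$, uniformly in $k,j,j'$. If $k-j=-j'$, the same bound is assumed. Minkowski's inequality completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{proposition1}]
For $k\ge1$, we have $\Gamma_k=D_2A^{k-1}E(X_1z_0^T)$. So the spectral density is rational, and $N\le\dim X_n$. Lemma \ref{lemma6} applies because $A$ is stable and the noise is i.i.d.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{proposition2}]
Let $\chi_n$ be the indicator vector of $X_n$ minus its mean. It lies in the space of vectors with zero sum, which has dimension $N_x-1$. The transposed transition matrix acts on this space as a stable operator $A$, and $E(\chi_n|X_{n-1})=A\chi_{n-1}$.

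Put $v_n=Y_n-E(Y_n|X_n)$. Then $z_n=D\chi_n+v_n$ for some matrix $D$. The process $\{v_n\}$ is white, uncorrelated with $\{\chi_n\}$, and has a positive definite covariance. So Assumption \ref{a1} holds. Since $\Gamma_k=DA^kE(\chi_0\chi_0^T)D^T$ for $k\ge1$, we have $N\le N_x-1$.

Both $z_n$ and $\chi_n$ are summable linear filters of the martingale differences $w_n=(\chi_n-A\chi_{n-1},v_n)$. The centered product $w_nw_n^T-E(w_nw_n^T)$ is a martingale difference plus a centered function of $X_{n-1}$. Every such function is linear in $\chi_{n-1}$. Hence Burkholder's inequality verifies the hypothesis of Lemma \ref{lemma6}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{proposition3}]
Let $u_1,u_2$ be the standard basis of $\mathbb R^2$, and let $J=u_1u_2^T$. Take the Gaussian process with
\begin{align*}
\Gamma_0=I,\qquad\Gamma_m=\tfrac15u_2u_1^T,\qquad\Gamma_{m+1}=\tfrac15u_1u_1^T,
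\end{align*}
and $\Gamma_k=0$ for all other $k\ge1$. Up to normalization, its spectral density differs from $I$ by at most $4/5$ in norm. So Assumption \ref{a1} holds. The Hankel matrix has exactly $m+1$ nonzero columns, and they are independent because of the antidiagonal formed by $\Gamma_{m+1}$. Thus $N=m+1$.

We have $\Gamma_k=J\Gamma_{k-1}$ for all $k\ge m+1$. The autocovariance of $(I-JL)y_n$ at lag $k$ is
\begin{align*}
(\Gamma_k-J\Gamma_{k-1})-(\Gamma_{k+1}-J\Gamma_k)J^T,
\end{align*}
which therefore vanishes for $k>m$. As $\det(I-JL)=1$, this process has a positive definite spectral density and the same past as $y_n$. By the matrix Fej\'er--Riesz factorization, $(I-JL)y_n=M^\circ(L)(y_n-\hat y_n^\circ)$, where $M^\circ(0)=I$, $\deg M^\circ\le m$, and $\det M^\circ$ has no zeros in the closed unit disc. So the model contains an exact parameter, with $M=M^\circ$ and $B=M^\circ-I+JL$.

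Now take $M(L)=I+JL$, $B=0$ and $W=I$. This parameter is in $\Theta$, because $\det M=1$. Here $\hat y_n=0$, $e_n=y_n$ and $\lambda_n=y_n-J^Ty_{n+1}$. For $1\le k\le m$,
\begin{align*}
E(\lambda_ny_{n-k}^T)=\Gamma_k-J^T\Gamma_{k+1}=0,
\end{align*}
since $J^T\Gamma_{m+1}=\Gamma_m$ and $J^T\Gamma_m=0$. By (\ref{t1.1}) and the equality $W^{-1}=\Gamma_0$, the parameter is stationary. It is not exact, since $\{y_n\}$ is not white.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{proposition4}]
Let $\pi$ be the invariant law of $P$, and put $\bar\delta=\pi\delta$. Let $V_k(\delta)$ be the lag-$k$ autocovariance of the function $x\mapsto\delta_x$ along the stationary chain with transition matrix $P$. Let $\pi_n$ be the one-step predictor of the state in the candidate model, started in the remote past. With $\circ$ denoting the entrywise product, and with scalars subtracted from every entry,
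\begin{align*}
\pi_{n+1}=\big(\pi_n+Y_n\,\pi_n\circ(\delta^T-\pi_n\delta)\big)P+O(\|\delta\|^2).
\end{align*}
The matrix $P$ contracts row vectors with zero sum. So we first get $\pi_n=\pi+O(\|\delta\|)$, and then, by substitution,
\begin{align*}
\pi_n\delta=\bar\delta+\sum_{k\ge1}V_k(\delta)Y_{n-k}+O(\|\delta\|^3).
\end{align*}
The remainder is uniform in the data, and locally uniform in $P$. Since $E(Y_n)=0$ and $E(Y_nY_{n-k})=b^2r^k$, the asymptotic log-likelihood is
\begin{align*}
E\Big(\log\frac{1+Y_n\pi_n\delta}{2}\Big)
=-\log2-\tfrac12\bar\delta^2+b^2\sum_{k\ge1}r^kV_k(\delta)+O(\|\delta\|^3).
\end{align*}

Take $P=(I+P_0)/2$, where all entries of $P_0$ equal $1/N_x$. Then $V_k=2^{-k}V_0$, and the series equals $rV_0(\delta)/(2-r)$. As $r<0$, the quadratic form in $\delta$ is negative definite. By continuity, it stays so for all nearby $P$. The log-likelihood equals $-\log2$ whenever $\delta=0$, so all these points $(P,0)$ are local maxima. At the true model, the log-likelihood equals minus the entropy rate of $\{Y_n\}$. This exceeds $-\log2$, because the observations are correlated.
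\end{IEEEproof}

\section{Conclusion}

We have determined when the Gaussian likelihood of a multivariable linear model is free of spurious optima. If the number of states reaches the McMillan degree of the data, all local maxima are global. If the number of lags of a vector ARMAX model reaches that degree, all stationary points are global maxima, and fewer lags do not suffice in general. In the latter case the likelihood is gradient dominated on compact sets, and the truncated recursive maximum likelihood algorithm converges from every initial value to the true predictor, at a nearly parametric rate. The corresponding statements about optima are false for the exact likelihood of finite-state hidden Markov models. Two problems remain open: to bound the constant in Theorem \ref{theorem1} in terms of the system, and to prove global convergence for correctly specified models with fewer than $N$ lags, where the algorithm has to avoid saddle points.

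\end{document}
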